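\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gn}{\operatorname{gn}}

\begin{document}

\title[Simultaneous Legendrian realization in lens spaces]{Simultaneous Legendrian realization in universally tight lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any Legendrian representatives of a link and of its mirror in universally tight lens spaces come from a single grid diagram. This proves a conjecture of Tovstopyat-Nelip and shows that the Baker--Grigsby lower bound for grid number is always attained. We deduce a formula for the grid number of a Floer simple knot in terms of the GRID invariants, and conclude that the Berge conjecture is equivalent to a nonvanishing statement for these invariants.
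\end{abstract}

\maketitle

\section{Introduction}

Baker and Grigsby \cite{BG} showed that a grid diagram $G$ for a link $K\subset L(p,q)$ determines two Legendrian links. One is a representative $L_0(G)$ of $K$ in the universally tight lens space $(L(p,q),\xi_{UT})$. The other is a representative $L_1(G)$ of the mirror $m(K)$ in $(L(p,p-q),\xi_{UT})$. Together they determine the index $n(G)$, which is the number of rows of the diagram:
\begin{equation}\label{eq:index}
tb_\Q(L_0(G))+tb_\Q(L_1(G))=-n(G).
\end{equation}
Tovstopyat-Nelip extended the GRID invariants to this setting, and conjectured that the two Legendrians can be prescribed independently \cite[Conjecture 1.7]{TN}. We prove this conjecture, for links as well as knots.

\begin{theorem}\label{thm:main}
Let $K\subset L(p,q)$ be an oriented link. Let $L_0\subset (L(p,q),\xi_{UT})$ and $L_1\subset (L(p,p-q),\xi_{UT})$ be any Legendrian representatives of $K$ and $m(K)$. There is a grid diagram $G$ for $K$ with $L_0(G)=L_0$ and $L_1(G)=L_1$.
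\end{theorem}

The \emph{grid number} $\gn(K)$ is the least index of a grid diagram for $K$. Baker and Grigsby bounded it from below using the maximal Thurston--Bennequin numbers, and raised the possibility that their bound is sharp \cite[\S1.1]{BG}.

\begin{corollary}\label{cor:gn}
Every link $K\subset L(p,q)$ satisfies
\[
\gn(K)=-\overline{tb}_\Q(K)-\overline{tb}_\Q(m(K)).
\]
In particular, a diagram of minimal index realizes both maxima.
\end{corollary}

We also obtain a lens space version of the Jones conjecture. Consider braids about the rational open book with disk pages which supports $\xi_{UT}$, and let $b(K)$ be the least index of such a braid representing $K$.

\begin{corollary}\label{cor:braid}
Every link $K\subset L(p,q)$ satisfies
\[
b(K)=-\frac p2\Big(\overline{sl}_\Q(K)+\overline{sl}_\Q(m(K))\Big),
\]
and every braid of index $b(K)$ representing $K$ has maximal self-linking number.
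\end{corollary}

The same method determines when a given diagram can be simplified.

\begin{theorem}\label{thm:simplify}
A grid diagram $G$ can be destabilized after a sequence of commutations if and only if $L_0(G)$ or $L_1(G)$ is a Legendrian stabilization.
\end{theorem}

In $S^3$ these four statements are due to Dynnikov and Prasolov \cite{DP1}. Applying their results to the lift of $K$ is not enough, since the resulting diagram need not be invariant under the deck group. Ito \cite{Ito} has proved a form of the Jones conjecture for planar open books under additional hypotheses.

Our proof follows the strategy that LaFountain and Menasco \cite{LM} used for braids in $S^3$: join two representatives by embedded annuli, and then simplify the annuli. We encode the annuli by rectangles. This encoding, its dividing curves and its wrinkles come from the work of Dynnikov and Prasolov on surfaces in $S^3$ \cite{DP2,DP3}, which builds on the foliation techniques of \cite{Be,BM,Dy}. We add two ingredients. The first is that a wrinkle can be removed in a lens space, although it may run past its own deck translates (Lemma \ref{lem:wrinkle}). The second is a way of pushing the two boundaries toward each other, each controlled by just one of the two contact structures, until they coincide (Proposition \ref{prop:two}).

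\subsection{The Berge conjecture and Floer simple knots}

A knot is \emph{simple} if it has grid number one, and \emph{Floer simple} if its knot Floer homology $\widehat{HFK}$ has rank $p$. In its dual form, the Berge conjecture says that a knot in a lens space with an $S^3$ surgery is simple. Such a knot generates $H_1(L(p,q))$ and is Floer simple \cite{He,Ra,Gr}.

Let $\lambda^\pm(L)\in HFK^-$ be the GRID invariants of \cite{TN}, and let $\widehat\lambda^\pm(L)$ be their images in $\widehat{HFK}$. For a knot with an $S^3$ surgery, \cite[Theorem 1.5]{TN} states that a diagram $G$ has index one exactly when the four classes $\widehat\lambda^\pm(L_i(G))$ are nonzero. We make this quantitative, extend it to Floer simple knots, and drop the requirement that the two Legendrians come from one diagram. Write $\dv(L)=d^++d^-$, where $U^{d^\pm}$ is the largest power of $U$ dividing $\lambda^\pm(L)$. Thus $\dv(L)=0$ means that $\widehat\lambda^+(L)$ and $\widehat\lambda^-(L)$ are both nonzero.

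\begin{theorem}\label{thm:floer}
Let $K\subset L(p,q)$ be a Floer simple knot with $[K]\neq0$. Every grid diagram $G$ for $K$ has index $1+\dv(L_0(G))+\dv(L_1(G))$, and
\[
\gn(K)=1+\min_{L_0}\dv(L_0)+\min_{L_1}\dv(L_1),
\]
where $L_0$ and $L_1$ range over all Legendrian representatives of $K$ and $m(K)$. In particular, $K$ is simple if and only if $K$ and $m(K)$ each have a representative with $\widehat\lambda^+,\widehat\lambda^-\ne0$.
\end{theorem}

In \cite{TN} the Berge conjecture is deduced from two conjectures. One of them is Theorem \ref{thm:main}. The other, \cite[Conjecture 1.6]{TN}, is the assertion in the next corollary.

\begin{corollary}\label{cor:berge}
The Berge conjecture is equivalent to the assertion that every knot in a lens space with an $S^3$ surgery has a Legendrian representative in $\xi_{UT}$ with $\widehat\lambda^+,\widehat\lambda^-\neq0$.
\end{corollary}

We do not prove this assertion, so the Berge conjecture is not settled here. We do show that Floer simplicity cannot be omitted from Theorem \ref{thm:floer}.

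\begin{proposition}\label{prop:example}
There is a hyperbolic knot in $L(5,3)$ which is not simple, but has a grid diagram $G$ for which all four classes $\widehat\lambda^\pm(L_i(G))$ are nonzero.
\end{proposition}

\section{Contact preliminaries}

\subsection{Grid diagrams}

Fix coprime integers $0<q<p$. Links are oriented, and Legendrian links are taken up to Legendrian isotopy. After a linear change of coordinates making the $\beta$ curves vertical, the Heegaard torus of \cite{TN} becomes
\[
T=\R^2/\Lambda,\qquad \Lambda=\Z(1,0)+\Z(q/p,1/p).
\]
The lattice $\Lambda$ meets each coordinate axis in $\Z$, and its projection to each axis is $\frac1p\Z$. The images in $T$ of horizontal and vertical lines are circles, called \emph{rows} and \emph{columns}. The lens space is obtained from $T\times[0,1]$ by collapsing each row of $T\times\{0\}$ and each column of $T\times\{1\}$ to a point.

A \emph{grid diagram} is a finite set $G=\w\sqcup\z\subset T$ such that each row or column meeting $G$ contains exactly one point of $\w$ and one of $\z$. Its index is $n(G)=|\w|$, and its link $\widehat G$ is the image of $G\times[0,1]$. As in \cite{TN}, two basepoints may not coincide, so the unknot has grid number two. The dual diagram $G_*$ is obtained by applying $(x,y)\mapsto(x,-y)$ and exchanging $\w$ with $\z$. It encodes $m(K)$, and $L_1(G)=L_0(G_*)$.

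\subsection{Elementary moves}

A \emph{rectangle} is a set $[x_1,x_2]\times[y_1,y_2]\subset\R^2$ with $x_1<x_2$ and $y_1<y_2$. We say that its NE and SW corners have \emph{type $0$}, and that its NW and SE corners have \emph{type $1$}.

Suppose that a rectangle $r$ embeds in $T$ and meets $G$ precisely in one, two or three consecutive corners. Trade these corners for the remaining ones, so that the $0$-chain $\w-\z$ changes by an alternating sum of the corners of $r$. If the result is a grid diagram, we call this an \emph{elementary move}. It is a \emph{stabilization}, \emph{commutation} or \emph{destabilization} according as $|G\cap r|=1,2$ or $3$. It is an \emph{$i$-move} if $G\cap r$ contains exactly one corner of type $i$. A commutation is an $i$-move for both $i$. A (de)stabilization is an $i$-move for exactly one $i$, called its \emph{type}.

This formulation follows Dynnikov and Prasolov. The usual grid moves, and small displacements of a row or column, are elementary moves along thin rectangles. Conversely, by growing or shrinking $r$ continuously, an elementary move factors into usual commutations and at most one usual (de)stabilization of the same type. No interleaving occurs, because $r$ contains no other basepoints. The stabilizations called NE and SW in \cite{TN} are those of type $0$. The results of Baker and Grigsby therefore take the following form.

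\begin{theorem}[{\cite[Theorems 4.4 and 5.1]{BG}, \cite[\S2.2]{TN}}]\label{thm:BG}
Let $i\in\{0,1\}$.
\begin{enumerate}
\item Every Legendrian link in the relevant lens space is $L_i(G)$ for some $G$.
\item Two diagrams encode isotopic links if and only if they are related by elementary moves. They have the same $L_i$ if and only if they are related by $i$-moves.
\item A stabilization of type $1-i$ changes $L_i(G)$ by a Legendrian stabilization. Every Legendrian stabilization of $L_i(G)$ arises in this way, from an arbitrarily small rectangle.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:extend}
Let $G\sqcup S$ be a grid diagram and let $G\to G'$ be an $i$-move. There is a sequence of $i$-moves from $G\sqcup S$ to a diagram $G'\sqcup S'$ with $L_i(S')=L_i(S)$.
\end{lemma}

\begin{proof}
By duality take $i=0$. Let $r=[x_1,x_2]\times[y_1,y_2]$ be the rectangle of the move. Displace $S$ slightly so that its rows and columns contain no side of $r$. One corner of $r$ of type $0$ is not in $G$, and after rotating by $\pi$ we may assume it is $(x_2,y_2)$.

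If $S$ meets $r$, choose $(x,y)\in S\cap r$ with $x+y$ maximal. For small $\epsilon>0$ the rectangle $[x,x_2+\epsilon]\times[y,y_2+\epsilon]$ embeds in $T$ and meets $G\sqcup S$ only in $(x,y)$. The stabilization along it has type $0$ and replaces $(x,y)$ by three points outside $r$. Repeat until $S$ misses $r$, and then perform the given move.
\end{proof}

\subsection{Framings and annuli}

We record a framing of a knot by the rational linking number of the knot with its push-off. For a grid diagram $C$ of a knot, let $f_0(C)$ and $f_1(C)$ be the framings given by small translations in the directions $(1,1)$ and $(1,-1)$. Then
\begin{equation}\label{eq:framing}
f_0(C)=tb_\Q(L_0(C)),\qquad f_1(C)=-tb_\Q(L_1(C)),\qquad f_1(C)-f_0(C)=n(C).
\end{equation}
The first equality is standard in $S^3$ \cite[\S3.2]{DP1}, and both of its sides are multiplied by $p$ in the universal cover \cite[\S2.3]{TN}. The second follows by duality, and the third is \eqref{eq:index}.

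\begin{lemma}\label{lem:annuli}
Suppose that $L_1(G)$ is obtained from $L$ by one Legendrian stabilization. There is a grid diagram $G\sqcup S$ with $L_1(S)=L$, together with disjoint embedded annuli, each joining a component of $\widehat G$ to a coherently oriented component of $\widehat S$. The annuli induce the framing $f_1(C)-1$ on one component $C$ of $G$, and the framing $f_1$ on all other components of $G\sqcup S$.
\end{lemma}

\begin{proof}
Choose $Q$ with $L_1(Q)=L$ and let $S=Q+(\epsilon,-\epsilon)$. The intermediate translates sweep out annuli between $\widehat Q$ and $\widehat S$, which induce the framing $f_1$ on every component. Apply a small type $0$ stabilization to $Q$, obtaining $Q'$ with $L_1(Q')=L_1(G)$. This raises $f_1$ by one on a single component. The diagrams $Q'$ and $G$ are related by $1$-moves. Extend these over $S$ using Lemma \ref{lem:extend}, and carry the annuli along by ambient isotopy. None of these moves changes $f_1$ on any component.
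\end{proof}

\section{Tilings}\label{sec:tilings}

This section is combinatorial. Let $\Sigma$ be a finite disjoint union of copies of $S^1\times\R$.

\subsection{Definitions}

\begin{definition}
A \emph{tiling} is a finite $2$-complex $X\subset\Sigma$ with square $2$-cells, called \emph{tiles}, such that no component of $\Sigma\smallsetminus X$ has compact closure. It carries labels subject to the following conditions.
\begin{enumerate}
\item[(T1)] The vertices are labelled by distinct rows and columns, and the edges by distinct points of $T$. Each edge joins the row and the column through its label. Each tile is labelled by a rectangle, defined up to $\Lambda$, whose corners and sides, in cyclic order, give the labels of the edges and vertices of the tile.
\item[(T2)] If two sides of tiles are glued along an edge, then the corresponding rectangles occupy opposite quadrants at the label of that edge.
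\item[(T3)] Let $E\subset\R^2$ be the preimage of the set of edge labels. The rectangle of a tile meets $E$ only in its corners.
\end{enumerate}
\end{definition}

A tile may have identifications on its boundary, and an edge need not lie on any tile. Conditions (T2) and (T3) force the sides of each rectangle to have length less than $1$.

By (T2), an edge lying on a tile has a well-defined \emph{type}, namely that of the corresponding corner. Consecutive sides of a tile have different types. Hence every vertex in the interior of $X$ has even valence. An interior vertex of valence two is a \emph{wrinkle}. Joining the midpoints of the two type $i$ sides in each tile gives a $1$-manifold $\delta_i$. Its endpoints lie on those edges of type $i$ which have a tile on only one side.

A \emph{border} of $X$ is a subcomplex $c$, consisting of one oriented essential simple closed curve in each component of $\Sigma$, such that $X$ lies in one closed side of $c$. The labels of its edges form a grid diagram $G(c)$, the orientation giving the partition into $\w$ and $\z$.

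An embedded arc in $X$ which meets $c$ exactly in its two endpoints cuts off a disk, bounded by the arc and an arc of $c$. This disk lies in $X$, by the condition on $\Sigma\smallsetminus X$. When the arc is an edge path we call it a \emph{crosscut}. In that case the disk is a \emph{tiled disk}, meaning an embedded closed disk which is a union of tiles.

\subsection{Removing a wrinkle}

\begin{lemma}\label{lem:wrinkle}
Let $v$ be a wrinkle. The two corners at $v$ belong to distinct tiles $t',t''$, and the vertices $v',v''$ opposite to $v$ in these tiles are distinct from $v$ and from each other. The boundary of $t'\cup t''$ consists of two paths $\gamma_0,\gamma_1$ from $v'$ to $v''$, where $\gamma_i$ has two edges, both of type $i$.

Collapse $t'\cup t''$ along arcs parallel to the diagonal $v'vv''$, so that each $\gamma_i$ is folded into a single edge.
\begin{enumerate}
\item The resulting complex can be relabelled as a tiling, without changing the types of the sides of any remaining tile.
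\item If a border $c$ misses $v'$ or $v''$, then its image is a border whose diagram is obtained from $G(c)$ by commutations.
\item Suppose that a border $c$ contains $\gamma_i$, and delete the folded edge $\gamma_i$ along with its free end. Then the image of $c$ is a border whose diagram is obtained from $G(c)$ by commutations followed by a destabilization of type $1-i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Transposing the coordinates preserves types and replaces $\Lambda$ by a lattice of the same form, so we may assume that $v$ is a column. If $v'$ or $v''$ were equal to $v$, or if $t'=t''$, then both corners at $v$ would belong to one tile with its sides glued in pairs. This would be a closed surface in $\Sigma$, which is impossible. By (T2), the rectangles of $t'$ and $t''$ have the form
\[
r'=[x,x']\times[a,b],\qquad r''=[x'',x]\times[b,a+1].
\]
Rotation by $\pi$ preserves $\Lambda$ and the types, so we may assume that $I=[a,b]$ has length $|I|\le\frac12$. The edges of $\gamma_1$ are labelled $(x',a),(x'',a)$, and those of $\gamma_0$ are labelled $(x',b),(x'',b)$. For $(u,y)\in E$, condition (T3) gives:
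\begin{align}
&\text{if $u\in[x'',x]$, then $y\in I+\Z$, and $y\in\partial I+\Z$ only if $u\in\{x'',x\}$;}\label{eq:left}\\
&\text{if $u\in[x,x']$, then $y\notin \operatorname{int}I+\Z$, and $y\in\partial I+\Z$ only if $u\in\{x,x'\}$.}\label{eq:right}
\end{align}

\emph{Step 1: the translates of the wrinkle.} We claim that if $u\in\{x,x'\}$, $g=(g_1,g_2)\in\Lambda$ and $u+g_1\in[x'',x]$, then $u=x$ and $g_1=0$.

By \eqref{eq:left}, both $a+g_2$ and $b+g_2$ lie in $I+\Z$. Since $|I|\le\frac12$, they are congruent to $a$ and $b$ in some order, and so $u+g_1\in\{x'',x\}$. As $v\ne v',v''$, the claim can fail only if $u=x'$ and $x'+g_1=x''$. In that case the two edges of $t'$ at $v'$ are the two edges of $t''$ at $v''$, and $t'\cup t''$ is a closed surface. This proves the claim.

It follows that $v'\neq v''$ and $x-x''<1/p$. It also follows that
\[
\Omega=[x'',x']\times I
\]
embeds in $T$. Indeed, suppose that $\Omega$ meets $\Omega+g$, where $g_1\le0$. Then $\Omega$ contains a right-hand corner of $\Omega+g$. This is a point of $E$, and its abscissa $x'+g_1$ is not in $[x'',x]$. By \eqref{eq:right} we get $g_1=0$, and then $g=0$ because $|I|<1$.

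The quadrilateral $t'\cup t''$ is embedded, except that the midpoints of $\gamma_0$ and $\gamma_1$ might coincide. The collapse therefore does not change the surface $\Sigma$ or the complement of $X$.

\emph{Step 2: the new labels.} Call the abscissa of a point of $E$ a \emph{level}. The levels in $x+\frac1p\Z$ disappear along with $v$. Call the levels in $[x'',x)+\frac1p\Z$ \emph{moving}, and the remaining ones \emph{fixed}. By Step 1, $x'$ is fixed. For small $\epsilon>0$, put $h(u)=u$ on fixed levels, and
\[
h(u+j/p)=x'+\epsilon(u-x'')+j/p\qquad\text{for }u\in[x'',x),\ j\in\Z.
\]
Relabel by applying $h$ to all abscissae. The map $h$ is increasing on the moving levels and on the fixed levels, so:
\begin{equation}\label{eq:order}
\begin{gathered}
\text{if $u<u'$ and $h(u)\ge h(u')$, then after a translation by $\Lambda$}\\
\text{we have $u\in[x'',x)$ and $u'\in(x,x']$.}
\end{gathered}
\end{equation}
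Up to translation, the only levels identified by $h$ are $x''$ and $x'$. By \eqref{eq:left} and \eqref{eq:right}, the only edge labels identified are the two on $\gamma_0$ and the two on $\gamma_1$.

Let $r=[u_1,u_2]\times J$ be the rectangle of a remaining tile. If $h(u_1)\ge h(u_2)$, then \eqref{eq:left}--\eqref{eq:order} show that, after translation, a horizontal side of $r$ has height in $\partial I+\Z$ and crosses the level $x$. This contradicts (T3). So $r$ is sent to a rectangle, and (T1) holds.

Condition (T2) needs checking only at the two folded edges. The quadrant of $t'$ at $(x',a)$ is opposite to the quadrant of $t''$ at $(x'',a)$. The same is then true of the other tiles on these edges, when they exist. The argument at height $b$ is identical.

We turn to (T3). The rectangle $r$ cannot contain a vertical side of $r'$ or $r''$: by (T3) it would share that side, contrary to (T2). Call $r$ \emph{narrow} if, after translation, $x''<u_1<u_2<x$. Then:
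\begin{equation}\label{eq:narrow}
\text{if $r$ is not narrow and $u_1$ or $u_2$ lies in $[x'',x)$, then $J\subset I+\Z$.}
\end{equation}
Otherwise $J$, whose endpoints lie in $I+\Z$, would contain a translate of $[b,a+1]$, and $r$ would contain a vertical side of a translate of $r''$.

Now let $(u,y)\in E$ belong to a remaining edge, with $y\in J$ and $h(u_1)\le h(u)\le h(u_2)$. We must show that $(h(u),y)$ is a corner of the new rectangle. If $u\in[u_1,u_2]$, this follows from (T3) for $X$. That is the only possibility when $r$ is narrow, since $\epsilon$ is small. So assume that $r$ is not narrow.

Suppose that $u>u_2$. By \eqref{eq:order} we may take $u_2\in[x'',x)$ and $u\in(x,x']$. By \eqref{eq:narrow}, $J\subset I+\Z$. Then \eqref{eq:right} gives $u=x'$ and $y\in\partial I+\Z$, so $y$ is an endpoint of $J$. Applying \eqref{eq:left} to the corner $(u_2,y)$ gives $u_2=x''$. Hence $(h(u),y)=(h(u_2),y)$ is a corner.

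Suppose that $u<u_1$. We may take $u\in[x'',x)$ and $u_1\in(x,x']$, so $y\in I+\Z$. Assume first that $J$ meets $\operatorname{int}I+\Z$. By \eqref{eq:right}, $J$ then contains a translate of $I$. Since $r$ contains no vertical side of a translate of $r'$, we get $u_2<x'$, and \eqref{eq:right} now gives $|J|>|I|$. By \eqref{eq:narrow}, applied to all translates of $r$, the level $u_2$ is fixed. So $h(u_2)=u_2<x'\le h(u)$, a contradiction. Therefore $J$ misses $\operatorname{int}I+\Z$, and $y\in\partial I+\Z$ is an endpoint of $J$. By \eqref{eq:left} and \eqref{eq:right} we have $u=x''$ and $u_1=x'$. Hence $(h(u),y)=(h(u_1),y)$ is a corner. This proves (1).

\emph{Step 3: borders.} A border does not pass through the interior vertex $v$. In case (2) the collapse is injective on $c$. In case (3) its only effect on $c$ is to fold $\gamma_i$. The corners of $t'$ and $t''$ fill the side of $c$ at the midpoint of $\gamma_i$, so the folded edge has a free end and can be deleted. In both cases we obtain a border.

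Up to $\Lambda$, all points of $G(c)$ on moving levels lie in $\Omega$, and the only other points of $E$ in $\Omega$ are corners of $r'$. A neighborhood of $\Omega$ embeds in $T$. Move the columns of $G(c)$ at levels $u\in(x'',x)$ to $h(u)$, one at a time, starting with the rightmost. Their points have heights in $\operatorname{int}I$, so each move is a commutation. If $c$ contains $v''$ but not $v'$, then moving $x''$ to $x'$ is one more commutation. This proves (2).

If $c\supset\gamma_1$, let $(x'',y)$ with $a<y\le b$ be the second point of $G(c)$ on the column $v''$. The rectangle $[x'',x']\times[a,y]$ now meets the diagram in its NW, SW and SE corners. Its NE corner could be in the diagram only if $c$ contained the null-homotopic cycle $\gamma_0\cup\gamma_1$. So this rectangle gives a destabilization of type $0$, and the result is the diagram of the new border. If $c\supset\gamma_0$, a rectangle $[x'',x']\times[y,b]$ gives a destabilization of type $1$ in the same way.
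\end{proof}

\subsection{Disks and tiles along a border}

\begin{lemma}\label{lem:disk}
No component of $\delta_i$ is a null-homotopic circle. Consequently the boundary of a tiled disk has at least two edges of each type.
\end{lemma}

\begin{proof}
Take a counterexample with the fewest tiles, and an innermost such circle $\delta$ in it. The disk bounded by $\delta$ lies in $X$ and is a union of half-tiles. It deformation retracts onto the graph formed by its vertices and its edges of type $1-i$, so this graph is a tree. Each vertex of the tree is interior to $X$, and so meets equally many edges of the two types. Thus the tree has an edge, and any leaf $v$ is a wrinkle.

The circle $\delta$ enters and leaves $t'\cup t''$ through the two distinct edges of $\gamma_i$. The collapse of Lemma \ref{lem:wrinkle} identifies these edges. So $\delta$ survives as a null-homotopic circle in a tiling with fewer tiles, a contradiction.

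In a tiled disk, $\delta_i$ is therefore a nonempty union of arcs. Their ends lie on distinct boundary edges of type $i$.
\end{proof}

Let $t$ be a tile with a side on a border $c$. Let $\iota\colon[0,1]^2\to X$ be its characteristic map, and put $Z=\iota^{-1}(c)$. We call $t$ \emph{free} if $Z$ is connected.

\begin{lemma}\label{lem:tile}
If $t$ is free, then pushing $c$ across $t$ and deleting $t$ gives a tiling with a border. The diagram $G(c)$ changes by the elementary move along the rectangle of $t$. If $t$ is not free, then some component of $\partial[0,1]^2\smallsetminus Z$ gives a crosscut, of length at most two, which cuts off a tiled disk not containing $t$.
\end{lemma}

\begin{proof}
Suppose that $t$ is free. An edge of $c$ has a tile on at most one side, so distinct sides in $Z$ map to distinct edges. Since $c$ is essential, $Z$ consists of one, two or three sides.

The complementary open path misses $c$, and we claim that it is embedded. It has at most two vertices, and if it has two then one is a row and the other a column. Its consecutive edges have different types. If it has three edges, then one of the outer two meets $c$ only in a row and the other only in a column, so these are distinct as well. This proves the claim, and shows that the new curve is simple.

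The four corners of the rectangle $r$ of $t$ are thus distinct in $T$. If $r$ met a nontrivial translate of itself, it would contain a corner of that translate, and (T3) would force two corners of $r$ to agree in $T$. So $r$ embeds in $T$. By (T3) it meets $G(c)$ exactly in the corners corresponding to the sides in $Z$, as required.

Suppose that $t$ is not free. Through the interior of the square, join the midpoint of a side in $Z$ to a vertex in another component of $Z$. The image of this arc cuts off a disk $\Delta\subset X$, which contains just one of the two parts of $t$. The boundary of that part contains a component of $\partial[0,1]^2\smallsetminus Z$, which has at most two edges. Let $\gamma\subset\Delta$ be the image of its closure. If $\gamma$ were a loop, it would bound a tiled disk with only two boundary edges, contrary to Lemma \ref{lem:disk}. So $\gamma$ is a crosscut. The disk it cuts off lies in $\Delta$, and hence does not contain $t$.
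\end{proof}

\begin{lemma}\label{lem:GB}
If a component of $\delta_0$ or $\delta_1$ has both ends on a border $c$, then $X$ has a wrinkle or a tile with two consecutive sides on $c$.
\end{lemma}

\begin{proof}
Give each tile the metric of a unit square. The given component is a geodesic which meets $c$ at right angles and cuts off a disk. In the Gauss--Bonnet formula for this disk, the two right angles contribute $\pi$ out of a total of $2\pi$. So the disk has an interior vertex of angle less than $2\pi$, or a vertex on $c$ of angle $\pi/2$. An interior vertex has even valence, so in the first case it is a wrinkle.
\end{proof}

\subsection{Simplifying a tiling}

Write $L\preceq L'$ if $L$ is obtained from $L'$ by a possibly empty sequence of Legendrian stabilizations.

\begin{proposition}\label{prop:two}
Let $c_0$ and $c_1$ be coherently oriented borders of a tiling $X$, which lies above $c_0$ and below $c_1$. There is a grid diagram $H$ such that
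\[
L_0(G(c_0))\preceq L_0(H)\qquad\text{and}\qquad L_1(G(c_1))\preceq L_1(H).
\]
\end{proposition}

\begin{proof}
The two borders are allowed to touch, and $X$ is the closed region between them. Consider all triples $(X',c_0',c_1')$ of this kind with $L_i(G(c_i))\preceq L_i(G(c_i'))$ for $i=0,1$. Replace the given triple by one of these with the fewest tiles. We will show that it has no tiles. Then $c_0=c_1$, and we can take $H=G(c_0)$.

\emph{No tile has a side of type $i$ on $c_i$.} Suppose that $t$ has such a side. If $t$ is not free, Lemma \ref{lem:tile} gives a tiled disk $D$, not containing $t$, which is cut off by a crosscut with at most one edge of type $i$. By Lemma \ref{lem:disk}, some tile $t_1\subset D$ has a side of type $i$ on $c_i$. If $t_1$ is not free, its crosscut lies in $D$ and cuts off a strictly smaller disk. So we eventually find a free tile with a side of type $i$ on $c_i$.

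Push $c_i$ across this tile. The rectangle of the resulting move meets $G(c_i)$ in one or two corners of type $i$, so $L_i(G(c_i))$ is preserved or destabilized. This contradicts minimality.

\emph{There is no wrinkle.} Suppose that $v$ is a wrinkle. If $c_i$ contains both $v'$ and $v''$, then it contains $\gamma_{1-i}$. Otherwise a subpath of $\gamma_{1-i}$ would be a crosscut. By the previous step, all boundary edges of the disk it cuts off would have type $1-i$, contrary to Lemma \ref{lem:disk}. So Lemma \ref{lem:wrinkle} applies to both borders, and changes each $G(c_i)$ by $i$-moves. This again contradicts minimality.

Finally, suppose that $X$ has a tile. Then some edge of $c_0$ lies on a tile, and this edge has type $1$. The component of $\delta_1$ starting there ends on a type $1$ edge of $c_0\cup c_1$. By the first step that edge is on $c_0$. Lemma \ref{lem:GB} now gives a wrinkle, or a tile with sides of both types on $c_0$. Both have been excluded.
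\end{proof}

\begin{proposition}\label{prop:one}
Suppose that a component of $\delta_0$ or $\delta_1$ has both ends on a border $c$. Then $G(c)$ can be destabilized after a sequence of commutations.
\end{proposition}

\begin{proof}
Take a counterexample $(X,c)$ with the fewest tiles, and let $\delta$ be the given component. Suppose that a crosscut has all its edges of one type and cuts off the disk $D$. By Lemma \ref{lem:disk}, applied to the other type, $(c\cup D,c)$ is also a counterexample. Hence any such $D$ contains every tile of $X$. We now consider the two cases of Lemma \ref{lem:GB}.

Suppose that a tile $t$ has two consecutive sides on $c$. If $t$ were not free, Lemma \ref{lem:tile} would give a crosscut of length one whose disk omits $t$. So $t$ is free. If it has three sides on $c$, then $G(c)$ destabilizes. If it has two, then pushing $c$ across $t$ is a commutation. The arc $\delta$, possibly shortened, still has both ends on the border, and we have a smaller counterexample.

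Suppose that $v$ is a wrinkle. If $c$ misses $v'$ or $v''$, then $\delta$ survives the collapse, and Lemma \ref{lem:wrinkle}(2) gives a smaller counterexample. Otherwise the diagonal $v'vv''$ cuts off a disk which contains some $\gamma_i$ but does not contain $t'$. No subpath of $\gamma_i$ can be a crosscut, since its disk would omit $t'$. So $\gamma_i\subset c$, and Lemma \ref{lem:wrinkle}(3) gives the destabilization.
\end{proof}

\section{Tiling an embedded annulus}

The next proposition is a lens space version, for annuli, of the representability theorem in \cite{DP2}. We need only the abstract tiling, and do not keep track of the isotopy class of the surface.

\begin{proposition}\label{prop:represent}
Let $G$ be a grid diagram, and let $A\subset L(p,q)$ be a disjoint union of embedded annuli bounded by $\widehat G$. Suppose that $A$ induces the framing $f_1(C)-k_C$ on each component $C$, where $0\le k_C\le n(C)$. Suppose also that no component is an unknot with framing zero. Then the abstract surface $A$ has a tiling in which the edges of each boundary circle $\widehat C$ are labelled by the points of $C$, and exactly $2k_C$ of them have type $1$.
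\end{proposition}

\begin{proof}
Call the image of $T\times\{0\}$ the \emph{axis}. For $x\in\R$, the \emph{page} $P_x$ is the disk obtained from $\{x\}\times(\R/\Z)\times[0,1]$ by collapsing the end at $1$. Its interior embeds in $L(p,q)$, and its boundary $\R/\Z$ covers the axis. An element $(g_1,g_2)\in\Lambda$ identifies $P_x$ with $P_{x+g_1}$, rotating the boundary by $g_2$. All choices below are made compatibly with these identifications.

\emph{Step 1: a collar.} In each row of $G$, let $I$ be the arc running rightward from $\z$ to $\w$. In each column of $G$, choose one of the two arcs $J$ joining its basepoints. At each basepoint, $I$ and $J$ span a quadrant. If $J$ runs upward from $\z$ to $\w$, the quadrants at its ends are NE and SW, and we say that the column has type $0$. Otherwise they are NW and SE, and the column has type $1$.

Form a band $N$ along $\widehat G$ from the sectors $I\times[0,\epsilon]$ and $J\times[1-\epsilon,1]$, together with a thin strip along each segment $\{s\}\times[\epsilon,1-\epsilon]$, $s\in G$. The strip turns from the direction of $I$ to that of $J$ through the quadrant which they span.

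If all columns of a component $C$ have type $0$, then the direction $(1,-1)$ is nowhere tangent to its band, so the band gives the framing $f_1(C)$. Likewise, if all have type $1$, it gives $f_0(C)$. Switching one column changes two strips by a half twist each, and so changes the framing by at most one. By \eqref{eq:framing}, each switch from type $0$ to type $1$ must lower the framing by exactly one. Give $k_C$ columns of $C$ type $1$. Then $N$ and $A$ induce the same framings.

Each sector $J\times[1-\epsilon,1]$ lies in a page. Perturb it so that it meets this page only in its two boundary radii and one intermediate radius. Push the half next to $\w$ toward smaller $x$, and the half next to $\z$ toward larger $x$; this agrees with the adjoining strips. After making $N$ thin, the function $x$ has no critical points on $N\smallsetminus\widehat G$. Since the framings agree, we may isotope $A$, fixing its boundary, so that $N$ is a collar of $\partial A$.

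\emph{Step 2: cutting into disks.} Keeping the collar fixed, put $A$ in general position. Its interior meets the axis transversely, in small disks on which $y$ is constant. Away from the axis, the function $x$, with values in $\R/\frac1p\Z$, is Morse on the interior of $A$. Its critical values are distinct from each other and from the columns of $G$. Call a page \emph{special} if it contains a critical point or a column of $G$.

Apart from isolated points on its boundary, any other page meets $A$ in disjoint circles and arcs. We call the arcs \emph{chords}; their endpoints are distinct points of $\R/\Z$. Choose one page between each two consecutive special pages, and cut $A$ along the chosen pages. Each piece which meets the axis is of one of three kinds.
\begin{enumerate}
\item[(i)] A bigon between two chords with the same endpoints. It may have a hole bounded by a circle, which happens when it contains a saddle with a separatrix loop.
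\item[(ii)] A disk containing a saddle whose four separatrices end on the axis. They form a star with four legs in a special page.
\item[(iii)] A disk containing the arc of $\widehat G$ in a column. The two halves of this arc and the continuation of the intermediate radius form a star with three legs in a special page. The third leg ends in the interior of $J$.
\end{enumerate}
Compress $A$ along all circles in the chosen pages, innermost first. If one of these circles were essential in its annulus, a boundary component would be an unknot with framing zero. So each compression splits off a sphere, which we discard. We are left with annuli having the same boundaries as before. They are assembled from pieces of the three kinds, with all holes filled in.

\emph{Step 3: the labels.} Call $x$ an \emph{event} if $P_x$ contains one of the remaining stars, and let $V_x\subset\R/\Z$ be the set of ends of its legs. The chords bounding that piece are \emph{involved} in the event. They join consecutive points of $V_x$, and lie alternately before and after the event. The other chords persist through the event and are disjoint from the star.

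A choice of complementary region for the chords in a page gives each chord a \emph{shadow}, the closed arc of $\R/\Z$ which the chord separates from that region. Just before and just after an event, choose the region containing the center of the star. Then:
\begin{enumerate}
\item[(a)] the shadow of an involved chord is the closure of a component of $(\R/\Z)\smallsetminus V_x$;
\item[(b)] an uninvolved chord keeps its shadow, which is disjoint from $V_x$.
\end{enumerate}
Between consecutive events the chord diagram is constant. Move the chosen region from its initial position to its final one by crossing one chord at a time, at distinct values of $x$. Declare each crossing to be a further event, whose star is the crossed chord divided into two legs. We regard this chord as ending at the event and starting again with the complementary shadow. Properties (a) and (b) hold for these events too.

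Take as vertices the points of the surface on the axis, labelled by their rows, and the centers of the stars, labelled by the columns $x$. Take as edges the legs of the stars, and label the leg in $P_x$ ending at $y$ by $(x,y)$. The surface has no closed component, so each chord starts at some event $x_1$ and ends at some event $x_2$. In between it sweeps out a square, and has a constant shadow $[y_1,y_2]$. Label this square by $[x_1,x_2]\times[y_1,y_2]$. Then (T1) holds.

An interior leg $(x,y)$ is adjacent to one chord before the event and one after it. By (a), their shadows lie on opposite sides of $y$. This is (T2). Condition (T3) follows at once from (a) and (b). Finally, the rectangle at a basepoint of $G$ occupies the quadrant spanned by $I$ and $J$. So the boundary edges of type $1$ are exactly those in columns of type $1$. Attaching open collars to the surface gives $\Sigma$.
\end{proof}

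\section{Proofs of Theorems \ref{thm:main} and \ref{thm:simplify}}

\begin{lemma}\label{lem:combine}
Suppose that $L_1(G)$ is obtained from $L$ by one Legendrian stabilization. There is a tiling of a union of closed annuli, bounded by coherently oriented borders $c_0$ and $c_1$, with $G(c_0)=G$ and $L_1(G(c_1))=L$. Exactly two of its boundary edges have type $1$, and both lie on $c_0$.
\end{lemma}

\begin{proof}
Each annulus of Lemma \ref{lem:annuli} has a boundary component $C\subset S$ with framing $-tb_\Q(L_1(C))$. Since $\xi_{UT}$ is tight, this number is nonzero if $C$ is an unknot. So Proposition \ref{prop:represent} applies, with one $k_C$ equal to $1$ and the others equal to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call a pair of Legendrians \emph{realizable} if it has the form $(L_0(G),L_1(G))$. By Theorem \ref{thm:BG}, stabilizing either member of a realizable pair gives a realizable pair.

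Suppose that $(L_0,L')$ is realizable and that $L'$ is a stabilization of $L$. Lemma \ref{lem:combine} and Proposition \ref{prop:two} give a diagram $H$ with $L_0\preceq L_0(H)$ and $L\preceq L_1(H)$. Hence $(L_0,L)$ is realizable.

Now choose diagrams $G$ and $G'$ with $L_0(G)=L_0$ and $L_1(G')=L_1$. Both encode $K$, so they are related by elementary moves. Thus $L_1$ is obtained from $L_1(G)$ by Legendrian stabilizations and destabilizations. The pair $(L_0,L_1(G))$ is realizable, and each of these steps preserves realizability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplify}]
The forward implication is part of Theorem \ref{thm:BG}. For the converse we may assume, by duality, that $L_1(G)$ is a stabilization. In the tiling of Lemma \ref{lem:combine}, $\delta_1$ has exactly two endpoints, and both lie on $c_0$. Apply Proposition \ref{prop:one}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gn}]
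By Theorem \ref{thm:main} and \eqref{eq:index}, any representatives of $K$ and $m(K)$ satisfy $tb_\Q(L_0)+tb_\Q(L_1)\le-\gn(K)$. Equality holds for the pair coming from any diagram of minimal index.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:braid}]
Let $\beta$ be a braid of index $k$, and let $m(\beta)$ be the mirror braid in $L(p,p-q)$. They lift to closed $k$-braids in $S^3$ with opposite writhes. Self-linking numbers are multiplied by $p$ in the cover \cite[\S2.3]{TN}, so Bennequin's formula gives
\begin{equation}\label{eq:sl}
sl_\Q(\beta)+sl_\Q(m(\beta))=-2k/p.
\end{equation}
A grid diagram $G$ determines a braid $\beta$ whose transverse type is the positive push-off of $L_0(G)$ \cite[\S2.2]{TN}. The braid determined by $G_*$ uses the same vertical arcs, and so is $m(\beta)$.

Let $T_0$ and $T_1$ be transverse representatives of $K$ and $m(K)$. Applying Theorem \ref{thm:main} to Legendrian approximations, we find a braid $\beta$ which represents $T_0$ and whose mirror represents $T_1$. Hence $sl_\Q(T_0)+sl_\Q(T_1)\le-2b(K)/p$. By \eqref{eq:sl}, equality holds for every braid of index $b(K)$ and its mirror.
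\end{proof}

\section{The GRID invariants and simple knots}

\subsection{Floer simple knots}

We use three properties of the classes $\lambda^\pm(L)\in HFK^-(-L(p,q),K)$, all from \cite[Theorem 1.1 and \S4]{TN}.
\begin{itemize}
\item They are nonzero. This is stated there for $\lambda^+$, and rotating the diagram by $\pi$ gives it for $\lambda^-$.
\item Their $Spin^c$ structures with respect to $\w$ are those of $\xi_{UT}$ with its two co-orientations.
\item The number $M(\lambda^+(L))+M(\lambda^-(L))-2\,tb_\Q(L)$ depends only on $p$ and $q$.
\end{itemize}
Here the variable $U$ and the Maslov grading $M$ are defined using $\z$.

\begin{proof}[Proof of Theorem \ref{thm:floer}]
Since $K$ is Floer simple, each $Spin^c$ summand of $HFK^-(-L(p,q),K)$ is free of rank one over $\mathbb F[U]$. The spectral sequence from $\widehat{HFK}$ to $\widehat{HF}$ collapses. So the Maslov grading of the generator of a summand is the correction term $d(-L(p,q),\mathfrak s_\z)$, where $\mathfrak s_\z$ is its $Spin^c$ structure with respect to $\z$ (compare \cite{NW}).

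The difference $\mathfrak s_\z-\mathfrak s_\w$ is determined by $[K]$. Hence the two numbers $M(\lambda^\pm(L))+2d^\pm$ depend only on $p$, $q$ and $[K]$. Adding them, we see that the same is true of
\[
tb_\Q(L)+\dv(L).
\]
Every nonzero homology class is represented by an index one diagram. Let $H$ be such a diagram for the class $[K]$. The complexes of $H$ and $H_*$ have zero differential, so their knots are Floer simple and $\dv(L_i(H))=0$. Therefore any representatives $L_0$ of $K$ and $L_1$ of $m(K)$ satisfy
\[
tb_\Q(L_0)+\dv(L_0)+tb_\Q(L_1)+\dv(L_1)=tb_\Q(L_0(H))+tb_\Q(L_1(H))=-1.
\]
With \eqref{eq:index}, this gives the formula for the index of a diagram. With Corollary \ref{cor:gn}, it gives the formula for $\gn(K)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:berge}]
If $K$ has an $S^3$ surgery then so does $m(K)$, and Theorem \ref{thm:floer} applies to $K$. Both implications follow from its last sentence.
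\end{proof}

\subsection{An example}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Let $\Gamma=\{(x,y)\in\Z^2: y\equiv2x \bmod 5\}$. After scaling by $10$, the lattice $\Lambda$ for $L(5,3)$ becomes $2\Gamma$. Let $G=\Gamma/2\Gamma$, with
\[
\w=\{(0,0),(3,1)\},\qquad \z=\{(1,2),(2,-1)\}.
\]
This is an index two diagram of a knot. The knot is the fixed set of the involution $(x,y)\mapsto(-x,-y)$, which presents $L(5,3)$ as the branched double cover of the figure-eight knot. So it is hyperbolic and null-homologous. An index one diagram represents a nonzero homology class, so the knot is not simple.

We work in the complex which counts empty rectangles missing all basepoints. It is a quotient of the hat complex, so it suffices to show that the cycles defining the invariants are not boundaries there. A rectangle starts at its NW and SE corners, and ends at its NE and SW corners. Write $\langle x,y\rangle$ for the grid point $(x-\frac12,y+\frac12)$. The class $\widehat\lambda^+$ is represented by the generator $\x^+$ at the NW corners of $\w$. Consider
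\[
\x^+=\{\langle0,0\rangle,\langle3,1\rangle\},\qquad
\y=\{\langle0,1\rangle,\langle3,0\rangle\},\qquad
\x'=\{\langle3,-1\rangle,\langle4,0\rangle\}.
\]
Translation $\tau$ by $(3,1)$ preserves $G$ and fixes $\x^+$.

A rectangle in the differential has odd side lengths and misses $\Gamma$. So its diagonal is $(1,1)$, $(1,3)$ or $(3,1)$, and these three vectors are distinct modulo $2\Gamma$. The two points of $\x^+$ differ by $(3,1)$ modulo $2\Gamma$, in either order. Exactly two rectangles therefore end at $\x^+$, and they start at $\y$ and $\tau\y$. The two points of $\x'$ differ by $(1,1)$ in one order and by $(1,3)$ in the other. The first rectangle is empty and starts at $\y$, while the second contains the basepoint $(4,3)$.

It follows that the sum of the duals of $\x^+$, $\x'$ and $\tau\x'$ is a cocycle modulo $2$. It takes the value $1$ on $\x^+$, so $\x^+$ is not a boundary.

Rotation by $\pi$ preserves $G$ and exchanges $\x^+$ with $\x^-$, so $\x^-$ is not a boundary either. Rotation by $\pi/2$ also preserves $G$, and translation by $(1,2)$ exchanges $\w$ with $\z$. Hence $G_*$ is a translate of the transpose of $G$. Transposition gives an isomorphism of complexes exchanging $\x^+$ and $\x^-$, so the two invariants of $L_1(G)$ are nonzero as well.
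\end{proof}

\end{document}
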